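\documentclass{amsproc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Leb}{\mathop{\mathit{Leb}}\nolimits}

\begin{document}

\title[A short proof of the Kodama--Matsumoto theorem]%
{A short construction of minimal $C^1$-diffeomorphisms of the circle
with measurable fundamental domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37E10, secondary 37C05, 37A40.}
\keywords{circle diffeomorphism, minimality, rotation number,
measurable fundamental domain}


\begin{abstract}
We give a short proof of a theorem of Kodama and Matsumoto: every
irrational rotation number is realized by a minimal $C^1$-diffeomorphism
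of the circle that has a measurable fundamental domain.
\end{abstract}

\maketitle

\section{Introduction}

A diffeomorphism $F$ of the circle need not preserve the Lebesgue measure,
but it does preserve the null sets. So it makes sense to call $F$
{\em ergodic} when each invariant Borel set has measure $0$ or $1$.
If the rotation number is irrational and $F'$ has bounded variation, then
$F$ is minimal by a theorem of A.~Denjoy \cite{D}, and ergodic by a theorem
of M.~Herman (Chapt.~VII, \cite{H}; see also Sect.~12.7, \cite{KH}).
In class $C^1$ minimality does not imply ergodicity, as Oliveira and
da Rocha \cite{OR} showed.

Ergodicity fails in the strongest way when $F$ has a
{\em measurable fundamental domain}, that is, a Borel set whose images
under $F^n$ ($n\in\Z$) are pairwise disjoint and cover the circle up to a
Lebesgue null set. Our aim is a simpler proof of the following result.

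\begin{theorem}[Kodama and Matsumoto \cite{KM}] \label{main}
Every irrational $\alpha$ is the rotation number of a minimal
$C^1$-diffeomorphism of the circle having a measurable fundamental domain
for the Lebesgue measure.
\end{theorem}

The proof in \cite{KM} (we refer to the arXiv version) has three parts.
A Cantor set with disjoint rotates is found by means of a notion of
approximability adapted to $\alpha$. A continuous cocycle is built from
bump functions on towers over this set, and its Birkhoff sums are estimated
by induction over return times. Finally the rotation is conjugated by the
distribution function of a weighted measure. We keep the last part, and
replace the first two by one explicit sequence of functions. A single use of
the triangle inequality, (\ref{key}) below, then gives both the disjointness
of the rotates and the finiteness of the measure.

These functions have been used before. Fr\c{a}czek and Lema\'nczyk
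(Sect.~2 and 5, \cite{FL}) summed coboundaries of the same tent functions to
obtain discrete orbits of cylinder maps, and used nested arcs as in our
Claim \ref{cantor} to obtain uncountably many such orbits; see also
Dymek \cite{Dy}. Kleptsyn and Navas \cite{KN} took the exponential of a
similarly normalized cosine series as a weight on one orbit, in order to build
Denjoy examples that are affine on the gaps. In \cite{FL} and \cite{KN} the
$n$-th iterate is estimated by one term of the series, matched to $n$
through the continued fraction of $\alpha$. Here we add up all the terms of
index $k\geq\abs{n}$. No matching is needed, and all we use about $\alpha$
is that the rotation is minimal.

The proof, which is self-contained, occupies the next two sections.

\section{A measurable fundamental domain for a homeomorphism}
\label{homeo}

Let $Rx=x+\alpha$ be the rotation of $S^1=\R/\Z$, and let $\norm{x}$ be the
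distance from $x$ to the nearest integer. Since
$\liminf_{q\to\infty}\norm{q\alpha}=0$ and $\alpha$ is irrational, we can
choose positive integers $q_1,q_2,\dots$ one after another so that
$$
0<\theta_k:=\norm{q_k\alpha}\leq\frac{1}{2k}
\qquad\text{and}\qquad
q_{k+1}\geq\frac{5q_k}{\theta_k}.
$$
Put
$$
u_k(x):=\frac{\norm{q_kx}}{\theta_k},
\qquad
C:=\bigl\{x\in S^1 \bigm| \text{$u_k(x)\leq 1/3$ for all $k\geq1$}\bigr\}.
$$
The set $C$ is compact.

\begin{claim} \label{disjoint}
If $x\in C$ and $k\geq\abs{n}\geq1$, then
\begin{equation}\label{key}
u_k(R^nx)\geq\tfrac23\abs{n}.
\end{equation}
In particular the sets $R^nC$ $(n\in\Z)$ are pairwise disjoint.
\end{claim}

\begin{proof}
As $\abs{n}\theta_k\leq1/2$, we have $\norm{nq_k\alpha}=\abs{n}\theta_k$.
Hence
$$
u_k(x+n\alpha)\geq\frac{\norm{nq_k\alpha}-\norm{q_kx}}{\theta_k}
\geq\abs{n}-\tfrac13\geq\tfrac23\abs{n}.
$$
This exceeds $1/3$, so $R^nx\notin C$.
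\end{proof}

\begin{claim} \label{cantor}
The set $C$ carries a Borel probability measure $\mu_0$ without atoms.
\end{claim}

\begin{proof}
The set $\{u_k\leq1/3\}$ consists of disjoint closed arcs centred at the
points $j/q_k$; call them the arcs of level $k$. Each has length
$2\theta_k/(3q_k)>3/q_{k+1}$, and so contains two arcs of level $k+1$.
Starting from an arc of level $1$ and choosing between two such subarcs at
every step, we obtain a continuous injection $\{0,1\}^{\N}\to C$.
Let $\mu_0$ be the image of the fair coin-tossing measure.
\end{proof}

The infinite measure $\nu:=\sum_{n\in\Z}R^n_*\mu_0$ is $R$-invariant and has
no atoms. It is carried by the invariant set $X:=\bigcup_{n\in\Z}R^nC$, and
$\nu(R^nC)=1$ for each $n$. It is positive on every open arc, because the
images of the arc under the powers of $R$ cover $S^1$.

Let $\psi\colon X\to\R$ be a Borel function, to be specified later, with
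\begin{equation}\label{finite}
M:=\int_X e^{-\psi}\,d\nu<\infty .
\end{equation}
Then $\mu:=M^{-1}e^{-\psi}\nu$ is a probability measure equivalent to $\nu$,
so it has full support and no atoms. Therefore $h(x):=\mu[0,x]$ defines an
orientation preserving homeomorphism of $S^1$ with $h_*\mu=\Leb$. Set
$$
F:=h\circ R\circ h^{-1}.
$$
This homeomorphism is minimal and has rotation number $\alpha$. The sets
$F^n(hC)=h(R^nC)$ are pairwise disjoint, and their union has Lebesgue
measure $\mu(X)=1$. Thus $F$ has the measurable fundamental domain $hC$.

\section{Making the derivative continuous}

\subsection{What is required of $\psi$?}

Although $\psi$ is defined only on $X$, its increment along $R$ may extend
continuously to the circle. This is all we need.

\begin{lemma} \label{smooth}
Suppose that $\psi-\psi\circ R=\phi$ on $X$, where $\phi\colon S^1\to\R$ is
continuous. Then $F$ is a $C^1$-diffeomorphism.
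\end{lemma}

\begin{proof}
By the invariance of $\nu$, every Borel set $A$ satisfies
$$
\mu(RA)=\frac1M\int_{A\cap X}e^{-\psi\circ R}\,d\nu=\int_Ae^{\phi}\,d\mu .
$$
Taking $A=h^{-1}I$ for an arc $I$, we get
$$
\Leb(FI)=\mu(Rh^{-1}I)=\int_Ie^{\phi\circ h^{-1}}\,d\Leb .
$$
So a lift of $F$ is a primitive of the continuous positive function
$e^{\phi\circ h^{-1}}$.
\end{proof}

\subsection{Construction of $\psi$}

Define
$$
\psi:=\sum_{k=1}^\infty\frac{u_k}{k^{3/2}}\quad\text{on $X$},
\qquad
\phi:=\sum_{k=1}^\infty\frac{u_k-u_k\circ R}{k^{3/2}}\quad\text{on $S^1$}.
$$
The triangle inequality gives
$\abs{u_k-u_k\circ R}\leq\norm{q_k\alpha}/\theta_k=1$. Hence the second
series converges uniformly, and $\phi$ is continuous. The same bound shows
that $0\leq u_k\leq\abs{n}+1/3$ on $R^nC$. So $\psi$ is a finite nonnegative
Borel function on $X$, and $\psi-\psi\circ R=\phi$ there.

It remains to check (\ref{finite}). On $R^nC$ with $n\neq0$, the inequality
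(\ref{key}) yields
$$
\psi\geq\frac23\abs{n}\sum_{k\geq\abs{n}}k^{-3/2}
\geq\frac23\abs{n}\int_{\abs{n}}^\infty t^{-3/2}\,dt
\geq\sqrt{\abs{n}}.
$$
Since $\nu(R^nC)=1$, it follows that
$$
M\leq\sum_{n\in\Z}e^{-\sqrt{\abs{n}}}<\infty .
$$
By Lemma \ref{smooth}, the map $F$ of Section \ref{homeo} is a
$C^1$-diffeomorphism. This completes the proof of Theorem \ref{main}. \qed

\end{document}
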